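\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Gm}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\rest}[2]{{#1}\vert_{#2}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Subshifts with small stabilizers via recognizable markers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gm$ be a countably infinite group and let $\pi$ be a continuous
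equivariant map from the free part of $k^\Gm$ to a subshift of finite type
$\Sh$. Bernshteyn proved that some subshift $\Sh' \subseteq \Sh$ receives a
Borel equivariant map from every free Borel action of $\Gm$, while each point of
$\Sh'$ is fixed only by the group elements that fix the whole image of $\pi$. We
give a short, self-contained proof of this theorem. It consists of one
deterministic recursion and one union bound, and it uses no form of the Lov\'asz
Local Lemma. It also gives more: the finite type assumption can be dropped, and
$\Sh'$ can be taken to be the image under $\pi$ of a free subshift. The
Seward--Tucker-Drob theorem is not assumed and follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite group $\Gm$ and write $\one$ for its identity. For an
integer $k \geq 2$, regarded as the discrete space $\set{0,\ldots,k-1}$, we let
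$\Gm$ act on $k^\Gm$ by
\[
  (\gamma \cdot u)(\delta) \,\defeq\, u(\delta\gamma).
\]
Points with trivial stabilizer are called \textbf{free}, and they form the set
$\Free(k^\Gm)$. This set is dense by the Baire category theorem, since
$\set{u : \gamma \cdot u \neq u}$ is open and dense for each $\gamma \neq \one$.
Closed invariant subsets of $k^\Gm$ are \textbf{subshifts}. A subshift is
\textbf{free} if all its points are, and it is \textbf{of finite type} if it is
the intersection of all shifts of one clopen set. Let us call a subshift
\textbf{universal} if it receives a Borel equivariant map from every free Borel
action of $\Gm$ on a standard Borel space.

Gao, Jackson, and Seward \cite{GJS09,GJS16} showed that $2^\Gm$ always contains
a nonempty free subshift, and Aubrun, Barbieri, and Thomass\'e \cite{ABT}
reproved this with the Lov\'asz Local Lemma. Seward and Tucker-Drob \cite{ST}
showed that $2^\Gm$ even contains a universal free subshift. Bernshteyn
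\cite{Ber23} found a simpler proof of their theorem, based on a continuous
version of the Local Lemma, and then generalized it as follows. For an
equivariant map $\pi$, let $\Stab(\pi)$ be the normal subgroup of $\Gm$
consisting of the elements that fix the image of $\pi$ pointwise.

\begin{theo}[{Bernshteyn \cite[Theorem 1.5]{Ber21}}]\label{theo:B}
Let $k \geq 2$ and let $\pi$ be a continuous equivariant map from
$\Free(k^\Gm)$ to a subshift of finite type $\Sh$. Then $\Sh$ contains a
universal subshift $\Sh'$ all of whose points have stabilizer $\Stab(\pi)$.
\end{theo}

One difficulty is that $\Free(k^\Gm)$ is not compact, so $\pi$ need not be given
by a local rule of bounded range. The proof in \cite{Ber21} therefore has two
rounds. The first uses the finite type assumption to replace $\pi$ by a map on a
compact space of proper colorings, and the second finds a suitable subshift of
that space. Each round iterates a technical extension lemma that rests on the
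continuous Local Lemma. We work with $\pi$ itself and prove a stronger
statement.

\begin{theo}\label{theo:main}
Let $k \geq 2$, let $\Gm$ act on a Hausdorff space $Y$, and let
$\pi \colon \Free(k^\Gm) \to Y$ be continuous and equivariant. Then there is a
universal free subshift $\Zs \subseteq k^\Gm$ such that
$\Stab(\pi(z)) = \Stab(\pi)$ for all $z \in \Zs$.
\end{theo}

To obtain Theorem~\ref{theo:B}, take $Y = \Sh$ and $\Sh' \defeq \pi(\Zs)$. This
set is compact and invariant, and it is universal because $\Zs$ is.

We derive Theorem~\ref{theo:main} from two independent lemmas. Given an action
$\Gm \acts X$ and a finite set $B \subset \Gm$, say that $V \subseteq X$ is
\textbf{$B$-spaced} if the sets $B \cdot v$, $v \in V$, are pairwise disjoint,
and \textbf{$B$-syndetic} if $B \cdot x$ meets $V$ for every $x \in X$. The
first lemma does not involve $\pi$. It is a version of the Seward--Tucker-Drob
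theorem with five colors, four of which are used sparsely.

\begin{lemma}[Sparse colorings]\label{lemma:sparse}
For each finite set $B \subset \Gm$ containing $\one$, there are finite sets
$S_\gamma \subset \Gm$, $\gamma \neq \one$, such that every free Borel action
$\Gm \acts X$ admits a Borel function $c \colon X \to 5$ with the following
properties:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{item:support} the set $\set{x \in X : c(x) \neq 0}$ is $B$-spaced
and $B^{-1}B$-syndetic;
\item\label{item:aperiodic} for all $x \in X$ and $\gamma \neq \one$, there is
$\sigma \in S_\gamma$ with $c(\sigma \cdot x) \neq c(\sigma\gamma \cdot x)$.
\end{enumerate}
\end{lemma}

The second lemma rewrites a sparse coloring in the alphabet $k$ so that it can
still be read after $\pi$ is applied. For $u, u' \in k^\Gm$ and a finite set
$S \subset \Gm$, write
\[
  u \perp_S u'
\]
if $\pi(t) \neq \pi(t')$ for all free points $t$, $t'$ with
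$\rest{t}{S} = \rest{u}{S}$ and $\rest{t'}{S} = \rest{u'}{S}$. This relation is
symmetric, depends only on $\rest{u}{S}$ and $\rest{u'}{S}$, and persists when
$S$ is enlarged. The density of the free points and the equivariance of $\pi$
give, respectively,
\begin{equation}\label{eq:perp}
  u \perp_S u' \ \Longrightarrow\ \rest{u}{S} \neq \rest{u'}{S}
  \qquad\text{and}\qquad
  \sigma \cdot u \perp_S \sigma \cdot u' \ \Longrightarrow\ u \perp_{S\sigma} u'.
\end{equation}

\begin{lemma}[Recognizable markers]\label{lemma:markers}
Let $\pi$ be as in Theorem~\ref{theo:main} and not constant. Then
$H \defeq \Stab(\pi)$ is finite, and there is a finite set $B \subset \Gm$
containing $\one$ with the following property. Given a free Borel action
$\Gm \acts X$, a $B$-spaced Borel set $V \subseteq X$, and a Borel function
$c \colon V \to \set{1,2,3,4}$, there is a Borel equivariant map
$\phi \colon X \to k^\Gm$ such that for all $v \in V$ and $y \in X$:
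\begin{enumerate}[label=\upshape(\roman*)]
\item\label{item:differ} if $y \notin V$, then
$\rest{\phi(v)}{B} \neq \rest{\phi(y)}{B}$;
\item\label{item:apart} if $H \cdot y$ contains no point $v' \in V$ with
$c(v') = c(v)$, then $\phi(v) \perp_B \phi(y)$.
\end{enumerate}
\end{lemma}

Both lemmas build on earlier ideas. Lemma~\ref{lemma:sparse} follows the
strategy of \cite{GJS16,ST}: construct locally recognizable sets of markers, and
give each marker room for exponentially many labels while it has only
polynomially many neighbors. Making the markers recognizable is the laborious
part of \cite{ST}, where it is redone at every stage. With five colors it costs
one bit per marker. The method of Lemma~\ref{lemma:markers}, a random
configuration copied onto a maximal packing by large and small tiles, is adapted
from the construction of witness shifts by Frisch, Tamuz, and Vahidi Ferdowsi
\cite{FTV}, which was designed to produce proximal actions. A related marker
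lemma for strongly irreducible subshifts appears in \cite{BCR}. Our contribution
is to observe that this method yields labeled markers that remain recognizable
through $\pi$, and that a single use of it reduces the theorem to
Lemma~\ref{lemma:sparse}. Here is the reduction.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $\pi$ is constant, the condition on stabilizers is automatic, and we may
replace $\pi$ by the inclusion $\Free(k^\Gm) \to k^\Gm$. So assume that $\pi$ is
not constant, and take $H$ and $B$ from Lemma~\ref{lemma:markers}. Apply
Lemma~\ref{lemma:sparse} to the infinite group $\Gm/H$ and the image of $B$ in
it. For $\gamma \notin H$, let $S_\gamma \subset \Gm$ be the full preimage of
the resulting set $S_{\gamma H}$. For $\gamma \in H \setminus \set{\one}$, let
$S_\gamma \defeq HB^{-1}B$. All these sets are finite, so the sets
\[
  C_\gamma \,\defeq\,
  \begin{cases}
    \set{z \in k^\Gm \,:\, z \perp_{BS_\gamma} \gamma \cdot z}
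      & \text{if } \gamma \notin H,\\
    \set{z \in k^\Gm \,:\, \rest{z}{BS_\gamma} \neq
      \rest{(\gamma \cdot z)}{BS_\gamma}}
      & \text{if } \gamma \in H \setminus \set{\one}
  \end{cases}
\]
are clopen. Let $\Zs$ be the subshift consisting of the points whose orbits lie
in $\bigcap_{\gamma \neq \one} C_\gamma$. No point of $C_\gamma$ is fixed by
$\gamma$, so $\Zs$ is free. Hence, for $z \in \Zs$ and $\gamma \notin H$, the
definition of $\perp$ gives
$\pi(z) \neq \pi(\gamma \cdot z) = \gamma \cdot \pi(z)$. Thus
$\Stab(\pi(z)) = H$.

To see that $\Zs$ is universal, let $\Gm \acts X$ be a free Borel action. Fix a
Borel linear order on $X$ and let $X_0$ be the set of least points of the
$H$-orbits. Identified with $X_0$, the quotient $X/H$ is a standard Borel space
with a free Borel action of $\Gm/H$. Lemma~\ref{lemma:sparse} gives a coloring
of $X/H$, which we view as an $H$-invariant function $c \colon X \to 5$. By
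\ref{item:support}, the set
\[
  V \,\defeq\, \set{x \in X_0 \,:\, c(x) \neq 0}
\]
is $B$-spaced and $HB^{-1}B$-syndetic. Let $\phi \colon X \to k^\Gm$ be given by
Lemma~\ref{lemma:markers} for $V$ and $\rest{c}{V}$. As $\phi$ is equivariant,
it suffices to show that $\phi(x) \in C_\gamma$ for all $x \in X$ and
$\gamma \neq \one$.

Suppose that $\gamma \notin H$. By \ref{item:aperiodic}, there is
$\sigma \in S_\gamma$ with $c(\sigma \cdot x) \neq c(\sigma\gamma \cdot x)$. One
of these two colors is nonzero, so, after multiplying $\sigma$ on the left by an
element of $H$, we may assume that one of the points $\sigma \cdot x$,
$\sigma\gamma \cdot x$ is in $V$. Its color does not occur on the $H$-orbit of
the other point. Hence \ref{item:apart} gives
$\sigma \cdot \phi(x) \perp_B \sigma\gamma \cdot \phi(x)$, and
$\phi(x) \in C_\gamma$ by \eqref{eq:perp}.

Suppose that $\gamma \in H \setminus \set{\one}$. Pick $\sigma \in S_\gamma$
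with $\sigma \cdot x \in V$. Since $H$ is normal, $\sigma\gamma \cdot x$ is a
different point of the same $H$-orbit, so it is not in $V$. By
\ref{item:differ}, $\phi(x)$ and $\gamma \cdot \phi(x)$ differ on $B\sigma$, and
again $\phi(x) \in C_\gamma$.
\end{proof}

\section{Preliminaries}

\subsection{Borel combinatorics}

We need two standard facts due to Kechris, Solecki, and Todorcevic \cite{KST},
and we recall their proofs.

\begin{lemma}\label{lemma:KST}
Let $\Gm \acts X$ be a free Borel action.
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{item:max} For every nonempty finite $B \subset \Gm$, every Borel set
$A \subseteq X$ has a Borel subset that is maximal among the $B$-spaced subsets
of $A$.
\item\label{item:color} For every finite symmetric
$F \subset \Gm \setminus \set{\one}$, there is a Borel function
$\chi \colon X \to |F|+1$ such that $\chi(x) \neq \chi(\sigma \cdot x)$ for all
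$x \in X$ and $\sigma \in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F$ as in \ref{item:color}, consider the graph joining each $x$ to the
points of $F \cdot x$. Let $\set{U_0, U_1, \ldots}$ be a countable algebra of
Borel sets that separates points. The sets
$I_n \defeq U_n \setminus (F \cdot U_n)$ are independent and cover $X$. Put
$J_0 \defeq \varnothing$ and
$J_{n+1} \defeq J_n \cup ((A \cap I_n) \setminus (F \cdot J_n))$. Then
$\bigcup_n J_n$ is a Borel maximal independent subset of $A$. Taking
$F = B^{-1}B \setminus \set{\one}$ proves \ref{item:max}. For \ref{item:color},
remove a Borel maximal independent set $|F|+1$ times in succession. Nothing
remains, since a remaining point would have a neighbor in each removed set.
\end{proof}

\subsection{Stabilizers}

From now on, $\pi$ is a non-constant map as in Theorem~\ref{theo:main}, and
$H \defeq \Stab(\pi)$. The next lemma is our only use of the continuity of $\pi$
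in the proof of Lemma~\ref{lemma:markers}. The argument is essentially that of
\cite[Proposition 1.3]{Ber21}.

\begin{lemma}\label{lemma:D}
The group $H$ is finite, and there is a finite set $D \subset \Gm$ containing
$\one$ such that for each $\gamma \notin H$, some $u \in k^\Gm$ satisfies
$u \perp_D \gamma \cdot u$.
\end{lemma}

\begin{proof}
Since $\pi$ is continuous and $Y$ is Hausdorff, any two free points with
distinct images are $\perp_S$-related for some finite $S$. In particular,
$a \perp_A a'$ for some $a, a' \in k^\Gm$ and some finite $A \ni \one$. If
$\gamma \notin A^{-1}A$, then $A \cap A\gamma = \varnothing$, so there is a free
point $u$ with $\rest{u}{A} = \rest{a}{A}$ and
$\rest{(\gamma \cdot u)}{A} = \rest{a'}{A}$. Then $u \perp_A \gamma \cdot u$,
and hence $\gamma \notin H$. Thus $H \subseteq A^{-1}A$. For each of the
finitely many $\gamma \in A^{-1}A \setminus H$, some free point $u$ has
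$\pi(u) \neq \pi(\gamma \cdot u)$, so $u \perp_{A_\gamma} \gamma \cdot u$ for
some finite $A_\gamma$. Let $D$ be the union of $A$ and the sets $A_\gamma$.
\end{proof}

\section{A probabilistic tool: configurations with distinct windows}

We now find five configurations in which any window of a given shape, taken near
the identity, reveals its own position and the configuration it came from. The
proof is a union bound of the kind used in \cite{FTV}. A similar selection of
independent trials occurs in \cite[\S4]{Ber21}.

\begin{lemma}\label{lemma:random}
There are a finite set $T \subset \Gm$ containing $\one$ and points
$w_0, \ldots, w_4 \in k^\Gm$ such that, with $K \defeq T^{-1}T$, any two
distinct pairs $(i,g), (j,h) \in 5 \times K$ satisfy
\begin{equation}\label{eq:windows}
  \rest{(g \cdot w_i)}{T} \neq \rest{(h \cdot w_j)}{T},
  \quad\text{and moreover}\quad
  g \cdot w_i \perp_T h \cdot w_j \ \text{ if } i \neq j \text{ or } Hg \neq Hh.
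\end{equation}
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lemma:D} and let $d \defeq |D|$. Let $M \subset \Gm$ be
any set of large finite size $m$ containing $\one$, and put $T \defeq DM$.
Choose the values $w_i(\delta) \in k$, $(i,\delta) \in 5 \times \Gm$,
independently and uniformly at random.

Fix distinct $(i,g), (j,h) \in 5 \times K$. For $\mu \in M$, define the event
\[
  E_\mu \ \defeq\
  \begin{cases}
    \set{\mu g \cdot w_i \perp_D \mu h \cdot w_j}
      & \text{if } i \neq j \text{ or } Hg \neq Hh,\\
    \set{w_i(\mu g) \neq w_i(\mu h)} & \text{otherwise.}
  \end{cases}
\]
By \eqref{eq:perp} and since $\mu \in D\mu \subseteq T$, each $E_\mu$ implies
\eqref{eq:windows}. Also, each $E_\mu$ is nonempty. If $i \neq j$, this is
because some two points are $\perp_D$-related. If $i = j$ and $Hg \neq Hh$,
apply Lemma~\ref{lemma:D} to $\gamma \defeq \mu hg^{-1}\mu^{-1} \notin H$ and
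take $w_i = (\mu g)^{-1} \cdot u$. In the remaining case, it is because
$g \neq h$ and $k \geq 2$. Since $E_\mu$ depends only on the at most $2d$
coordinates in
\[
  I_\mu \,\defeq\, (\set{i} \times D\mu g) \,\cup\, (\set{j} \times D\mu h),
\]
its probability is at least $k^{-2d}$.

A given coordinate belongs to $I_\mu$ for at most $2d$ values of $\mu$, so each
$I_\mu$ meets $I_{\mu'}$ for at most $4d^2$ values of $\mu'$, counting $\mu$
itself. We can therefore greedily select at least $m/(4d^2)$ elements of $M$
whose sets $I_\mu$ are pairwise disjoint. The corresponding events are
independent, so \eqref{eq:windows} fails for our two pairs with probability at
most $(1-k^{-2d})^{m/(4d^2)}$. As $|K| \leq (dm)^2$, the probability that it
fails for some two pairs is at most
\[
  25\,(dm)^4\,\big(1-k^{-2d}\big)^{m/(4d^2)},
\]
which is less than $1$ when $m$ is large.
\end{proof}

\section{Proofs of Lemmas~\ref{lemma:sparse} and \ref{lemma:markers}}

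\subsection{Proof of Lemma~\ref{lemma:sparse}}

We construct sets $V_0 \supseteq V_1 \supseteq \cdots$ and let the color of a
point show whether it lies in $V_0$ and in $V_1$. Each $z \in V_{n+1}$ writes a
message on nearby points of $V_n \setminus V_{n+1}$. The message contains a
label that deals with the $n$th group element, and one more bit that says
whether $z \in V_{n+2}$. That bit lets us locate the messages of the next level.

\medskip\noindent\textbf{Stage 1:} \textsl{Finite sets.}
List $\Gm \setminus \set{\one}$ as $\gamma_0, \gamma_1, \ldots$, and put
$R_0 \defeq B^{-1}B$ and $W_0 \defeq \set{\one}$. Given $R_n$ and $W_n$, pick an
integer $m_n \geq 2$ with $2^{m_n-2} > 2m_n^2|R_n|^3$. Since $\Gm$ is infinite,
$R_n$ has $m_n$ pairwise disjoint right translates, one of which is $R_n$
itself. Let $M_n$ be their union, fix a linear order on $M_n$, and define
\[
  R_{n+1} \defeq M_n^{-1}M_nR_n, \qquad
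  W_{n+1} \defeq W_nM_n, \qquad
  S_{\gamma_n} \defeq W_{n+1}R_{n+1}.
\]
All these sets contain $\one$, and none depends on the action. The symmetric set
\[
  F_n \,\defeq\, \set{\rho\gamma_n^{\pm1}\rho^{-1} \,:\, \rho \in R_{n+1}}
\]
does not contain $\one$ and has size at most
$2|R_{n+1}| \leq 2m_n^2|R_n|^3 < 2^{m_n-2}$.

\medskip\noindent\textbf{Stage 2:} \textsl{The coloring.}
Let $\Gm \acts X$ be a free Borel action. By Lemma~\ref{lemma:KST}, there are
Borel functions $\chi_n \colon X \to \set{0,1}^{m_n-2}$ with
$\chi_n(x) \neq \chi_n(\sigma \cdot x)$ for all $x \in X$ and $\sigma \in F_n$.
By the same lemma, we may let $V_0$ be a Borel maximal $B$-spaced subset of $X$
and $V_{n+1}$ a Borel maximal $M_n$-spaced subset of $V_n$. By maximality, $V_0$
is $R_0$-syndetic and $M_n^{-1}M_n \cdot v$ meets $V_{n+1}$ for every
$v \in V_n$. By induction, each $V_n$ is $R_n$-syndetic.

Let $z \in V_{n+1}$. The set $M_n \cdot z$ contains at least $m_n$ points of
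$V_n$, one for each translate of $R_n$ in $M_n$. Its only point in $V_{n+1}$ is
$z$, because $V_{n+1}$ is $M_n$-spaced. So we may take the first $m_n-1$
elements $\mu \in M_n$ with $\mu \cdot z \in V_n \setminus V_{n+1}$ and call the
points $\mu \cdot z$, in this order, the \textbf{$n$-cells} of $z$. Distinct
pairs $(n,z)$ have disjoint sets of cells. The \textbf{$n$-message} of $z$ is
the word $\chi_n(z)$ followed by one bit, which is $1$ if and only if
$z \in V_{n+2}$. Define a Borel function $b \colon X \to \set{0,1}$ by writing,
for all $n$ and $z \in V_{n+1}$, the $n$-message of $z$ on the $n$-cells of $z$,
and $0$ on all other points. Set
\[
  c(x) \,\defeq\,
  \begin{cases}
    0 & \text{if } x \notin V_0,\\
    1 + b(x) & \text{if } x \in V_0 \setminus V_1,\\
    3 + b(x) & \text{if } x \in V_1.
  \end{cases}
\]
Then \ref{item:support} holds. As $b$ vanishes outside $V_0$, the value $c(x)$
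determines $b(x)$.

\medskip\noindent\textbf{Stage 3:} \textsl{Reading the messages.}
Write $x \equiv_n y$ if $c(\sigma \cdot x) = c(\sigma \cdot y)$ for all
$\sigma \in W_n$.

\begin{claim}
For every $n$:
\begin{enumerate}[label=\upshape(\Alph*$_n$)]
\item if $x \equiv_n y$, then $x$ and $y$ belong to the same sets among
$V_0, \ldots, V_{n+1}$;
\item if $x \equiv_{n+1} y$ and $x \in V_{n+1}$, then $y \in V_{n+1}$, and $x$
and $y$ have the same $n$-message.
\end{enumerate}
\end{claim}

\begin{proof}
The definition of $c$ gives (A$_0$). Assume (A$_n$) and let $x \equiv_{n+1} y$.
Then $\mu \cdot x \equiv_n \mu \cdot y$ for all $\mu \in M_n$. Hence
$\mu \cdot x$ and $\mu \cdot y$ have the same value of $b$ and belong to the
same sets among $V_0, \ldots, V_{n+1}$. Taking $\mu = \one$, we see that
$V_{n+1}$ contains both $x$ and $y$ or neither. If it contains both, then their
$n$-cells are given by the same elements of $M_n$ and carry the same bits. This
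proves (B$_n$), and the last bit of the message shows that
$x \in V_{n+2} \Leftrightarrow y \in V_{n+2}$. If $V_{n+1}$ contains neither
point, then $V_{n+2}$ contains neither. This proves (A$_{n+1}$).
\end{proof}

Suppose that \ref{item:aperiodic} fails for some $x$ and $\gamma_n$. Pick
$\rho \in R_{n+1}$ with $\rho \cdot x \in V_{n+1}$. Since
$W_{n+1}\rho \subseteq S_{\gamma_n}$, we have
$\rho \cdot x \equiv_{n+1} \rho\gamma_n \cdot x$, and so
$\chi_n(\rho \cdot x) = \chi_n(\rho\gamma_n \cdot x)$ by (B$_n$). This is
impossible, as $\rho\gamma_n\rho^{-1} \in F_n$. \qed

\subsection{Proof of Lemma~\ref{lemma:markers}}

The group $H$ is finite by Lemma~\ref{lemma:D}. Take $T$, $K$, and
$w_0, \ldots, w_4$ from Lemma~\ref{lemma:random} and put $B \defeq TK$. Given
$X$, $V$, and $c$, use Lemma~\ref{lemma:KST} to find a Borel maximal $T$-spaced
subset $Z$ of
\[
  \set{x \in X \,:\, (T \cdot x) \cap (B \cdot V) = \varnothing}.
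\]
The large tiles $B \cdot v$, $v \in V$, and the small tiles $T \cdot z$,
$z \in Z$, are pairwise disjoint. As the action is free, we can define a Borel
function $f \colon X \to k$ by
\[
  f(\beta \cdot v) \defeq w_{c(v)}(\beta) \quad (v \in V,\ \beta \in B),
  \qquad
  f(\tau \cdot z) \defeq w_0(\tau) \quad (z \in Z,\ \tau \in T),
\]
and $f \defeq 0$ outside the tiles. The formula
$\phi(x)(\delta) \defeq f(\delta \cdot x)$ defines a Borel equivariant map
$\phi \colon X \to k^\Gm$, and
\begin{equation}\label{eq:tiles}
  \rest{\phi(g \cdot v)}{T} = \rest{(g \cdot w_{c(v)})}{T}
  \quad (v \in V,\ g \in K),
  \qquad
  \rest{\phi(z)}{T} = \rest{w_0}{T} \quad (z \in Z).
\end{equation}

Now let $v \in V$ and $y \in X$. By the maximality of $Z$, the set $T \cdot y$
meets some tile, that is, it meets $T \cdot (Z \cup (K \cdot V))$. Hence there
is $g \in T^{-1}T = K$ such that
\[
  g \cdot y \,\in\, Z \cup (K \cdot V).
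\]
By \eqref{eq:tiles}, $g \cdot \phi(v)$ agrees with $g \cdot w_{c(v)}$ on $T$. We
compare it with $g \cdot \phi(y)$, keeping in mind that $Tg \subseteq B$.

\medskip\noindent\textbf{Case 1:} \textsl{$g \cdot y \in Z$.}
Then $g \cdot \phi(y)$ agrees with $w_0$ on $T$. Since $c(v) \neq 0$,
\eqref{eq:windows} gives $g \cdot \phi(v) \perp_T g \cdot \phi(y)$. By
\eqref{eq:perp}, the conclusions of both \ref{item:differ} and \ref{item:apart}
hold.

\medskip\noindent\textbf{Case 2:} \textsl{$g \cdot y = h \cdot v'$ for some
$h \in K$ and $v' \in V$.}
Then $g \cdot \phi(y)$ agrees with $h \cdot w_{c(v')}$ on $T$. If $y \notin V$,
then $g \neq h$, so $\phi(v)$ and $\phi(y)$ differ on $Tg$ by
\eqref{eq:windows}. This proves \ref{item:differ}. Under the hypothesis of
\ref{item:apart}, either $c(v') \neq c(v)$, or else
$v' = h^{-1}g \cdot y \notin H \cdot y$, in which case $Hg \neq Hh$ because $H$
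is normal. Either way, \eqref{eq:windows} gives
$g \cdot \phi(v) \perp_T g \cdot \phi(y)$, and $\phi(v) \perp_B \phi(y)$ follows
from \eqref{eq:perp}. \qed

\end{document}
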